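\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\rmin}{r_{\rm min}}
\newcommand{\Xb}{\underline{X}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the late-time asymptotics for waves on spherically symmetric, stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angelopoulos, Aretakis and Gajic determined the leading $\tau^{-3}$ term of scalar waves on spherically symmetric, stationary, asymptotically flat spacetimes that satisfy energy boundedness and Morawetz estimates. We give a short, self-contained proof of their main theorem, with the same global error bounds and a smaller norm of the initial data. An interpolation argument shows that polynomial decay of the energy, at any rate, follows from a bound in the region $r\gtrsim\tau$. This replaces the hierarchies of $r^p$-weighted estimates. Neither time integrals nor red-shift commutations are needed.
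\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction and background}

We study the late-time behaviour of solutions to
\begin{equation}\label{wave}
\square_g\psi=0
\end{equation}
on a class of spacetimes that contains the Schwarzschild and sub-extremal Reissner--Nordstr\"om exteriors. Price \cite{Price} predicted that localized data produce a tail of size $\tau^{-3}$ at bounded radius. Upper bounds at this rate were proved in \cite{DSS,Tataru,MTT}. The leading term itself was found by Angelopoulos, Aretakis and Gajic \cite[Theorem 1.1]{AAG}. It equals $-8I_0^{(1)}[\psi]\,\tau^{-3}$, where the \emph{time-inverted Newman--Penrose constant} $I_0^{(1)}[\psi]$ can be computed from the initial data.

Their proof draws on the hierarchies of weighted estimates of \cite{AAGvf}, their extensions to time derivatives, commuted red-shift estimates, and the construction of a time integral of $\psi$. Later approaches reach much more general settings. Hintz \cite{Hintz} expands the resolvent at zero frequency. Gajic \cite{Gajic} and Gajic--Kehrberger \cite{GK} subtract a global tail and apply commuted hierarchies to time integrals of the difference. Luk--Oh \cite{LO} iterate between the near region and the wave zone, using the Minkowskian wave operator.

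Here we prove \cite[Theorem 1.1]{AAG} without these tools. Apart from the energy and Morawetz estimates, which are hypotheses of that theorem, we use only one-dimensional calculus and spherical harmonics. The further results of \cite{AAG}, on higher time derivatives and on other classes of data, are not treated.

\subsection{Overview of techniques}

Let $\phi=r\psi$, let $T$ be the stationary Killing field, and let $E(\tau)$ be the energy of $\psi$ on a hypersurface $\Sigma_\tau$ that is outgoing null for large $r$.

\medskip\noindent\textbf{Step 1: Energy decay is decided in the region $r\gtrsim\tau$.}
The Dafermos--Rodnianski estimate with the weight $r$ gives
\[
\tau E(2\tau)\lesssim \int r(\partial_r\phi)^2\,dr+E(\tau)+E[T\psi](\tau).
\]
For small $\theta$, the part of the integral with $r\le\theta\tau$ is $O(\theta\tau E(\tau))$. By interpolation, so is the last term, up to a remainder that decays as fast as the regularity of the data allows. Hence
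\[
E(2\tau)\le C\theta E(\tau)+\frac C\tau\int_{r\ge\theta\tau}r(\partial_r\phi)^2\,dr+\text{remainder}.
\]
Since $C\theta$ can be made as small as we wish, $E$ inherits \emph{any} polynomial rate from the last two terms.

\medskip\noindent\textbf{Step 2: One bounded quantity for each angular mode.}
To estimate the integral over $r\ge\theta\tau$, it suffices that one strongly weighted norm of $\phi$ stays bounded. Its growth is controlled by $\int\sup|\phi|\,d\tau$. Step 1 bounds $\sup|\phi|$ by $\tau^{-2}$ times that same norm, so Gr\"onwall's inequality closes the estimate at once.

\medskip\noindent\textbf{Step 3: The time derivative and the interior.}
In the region $r\gtrsim\tau$ the equation shows that $T$ gains a factor $r^{-1}$. Step 1, applied to $T\psi$, turns this into faster decay of $E[T\psi]$. An ordinary differential equation on $\Sigma_\tau$ then gives pointwise bounds down to the horizon or the centre.

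\medskip\noindent\textbf{Step 4: The tail.}
Only the spherical mean contributes. We integrate its equation along ingoing and then outgoing null rays. The coefficient involves $\int_{\mathcal I^+}\phi\,du$, which a conservation law expresses through the data.

\subsection{The main theorem}

We use the notation of Section \ref{sec:setting}. In particular, $X$ is the radial derivative tangent to $\Sigma_\tau$, the cone $\mathcal N_0$ is the null part of $\Sigma_0$, and $\Omega_1,\Omega_2,\Omega_3$ generate the rotations. Write $\psi=\psi_0+\psi_{\ell=1}+\psi_{\ell\ge2}$, where $\psi_0$ is the spherical mean, and put
\[
\widetilde\Phi=r(r-M)X\phi_{\ell=1},\qquad \Phi_{(2)}=(r^2X)^2\phi_{\ell\ge2}.
\]
We assume that $p=\lim_{r\to\infty}r^3X\phi_0|_{\mathcal N_0}$ exists, and we measure the data by
\begin{align*}
P={}&|p|+\sup_{\mathcal N_0}v^{\epsilon}\,|v^3\partial_v\phi_0-4p|,\\
\mathcal E={}&\sum_{j\le8}E[T^j\psi_0](0)+\sum_{j\le9}E[T^j(\psi-\psi_0)](0)+\sum_{i,\ j\le6}E[\Omega_iT^j\psi_{\ell\ge2}](0)\\
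&+\int_{\mathcal N_0}\Big(r^{7-\epsilon}(X^2\phi_0)^2+r^{3+2\epsilon}(X\widetilde\Phi)^2+\sum_ir^{1+2\epsilon}(X\Omega_i\Phi_{(2)})^2\Big)\,d\omega\,dr .
\end{align*}
Finally, set
\begin{equation}\label{defI}
I=MQ-p,\qquad Q=\lim_{r\to\infty}\Big(2r\phi_0-\int_{\rmin}^r\big[(2-Dh)s^2\Xb\psi_0+2s\psi_0\big]\,ds\Big)\Big|_{\Sigma_0}.
\end{equation}
For $r>R$ the $r$-derivative of the expression in parentheses is $2rX\phi_0=O(r^{-2})$, so the limit exists.

\begin{theorem}\label{main}
\textbf{(Late-time asymptotics)} Let $(\mathcal M,g)$ be as in Section \ref{sec:setting} and satisfy \eqref{A1}--\eqref{A3}. Let $0<\epsilon\le\frac19$ and $\epsilon<\beta$. If $\psi$ is a smooth solution of \eqref{wave} in the future of $\Sigma_0$ with $\mathcal E+P<\infty$, then
\begin{align}
\Big|\psi+\frac{8I}{(1+\tau)^3}\Big|&\le \frac{C(\sqrt{\mathcal E}+P)}{(1+\tau)^{3+\epsilon}}&&\text{in }\{r\le R\},\label{in}\\
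\Big|\psi+\frac{4I}{(1+u)^2v}\Big(1+\frac uv\Big)\Big|&\le \frac{C(\sqrt{\mathcal E}+P)}{(1+u)^{2+\epsilon}\,v}&&\text{in }\{r\ge R\},\label{out}
\end{align}
where $C=C(D,\Sigma_0,R,\epsilon)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{AAG}. Appendix \ref{app} shows that $I=I_0^{(1)}[\psi]$ and that $\sqrt{\mathcal E}+P$ is bounded by the norm used there. We need no weighted norms of time derivatives, no red-shift commuted energies, and no limits of the higher angular modes at infinity.
\end{remark}

\subsection{Relation with earlier work}

Several ingredients are borrowed. Lemma \ref{lem:p1} is the case $p=1$ of the method of Dafermos--Rodnianski \cite{DR}. The variables $\widetilde\Phi$ and $\Phi_{(2)}$, and the idea of applying weighted multipliers to them, come from \cite{AAGvf}. Improved decay for $T\psi$, and its conversion into pointwise decay by elliptic estimates, go back to Schlue \cite{Schlue} and Moschidis \cite{Mos}; see also \cite{AAGvf}. Integration along null rays in spherical symmetry is used in \cite{DR05,LO17,AAG}, and the matching along a curve $r\sim u^\alpha$ follows \cite{AAG}. Luk--Oh \cite{LO17} identified the role of $\int_{\mathcal I^+}\phi\,du$. Its expression as a flux of the data also appears in \cite{GK,Aretakis}.

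The simplification comes from Proposition \ref{criterion} and the Gr\"onwall argument built on it. It is modelled on Nash's argument for the heat equation \cite{Nash} and on Schonbek's Fourier splitting \cite{Schonbek}, with the radius in place of the inverse frequency. Interpolation between neighbouring weights is common in the $r^p$ method. Here it replaces all the intermediate levels of the hierarchy, while the classical Landau--Kolmogorov inequality deals with the derivative lost to trapping.

\subsection{Outline}

Section \ref{sec:setting} fixes the setting. Section \ref{sec:criterion} proves the decay criterion and Section \ref{sec:elliptic} the estimates on $\Sigma_\tau$. The modes $\ell\ge1$ are bounded in Section \ref{sec:high}. Section \ref{sec:mean} treats the spherical mean and completes the proof.

\section{The geometric setting}\label{sec:setting}

\subsection{The spacetime and its foliation}

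As in \cite[Section 2]{AAG}, the metric is
\[
g=-D(r)\,dv^2+2\,dv\,dr+r^2g_{\s},\qquad r\ge\rmin ,
\]
where $D$ is smooth, positive for $r>\rmin$, and
\begin{equation}\label{D}
D=1-\frac{2M}r+O_3(r^{-1-\beta}),\qquad M\ge0,\quad\beta>0 .
\end{equation}
The subscript means that the bound persists under three applications of $r\partial_r$. We may assume $\beta\le1$. We write $D_r=dD/dr$ and allow two cases.
\begin{itemize}
\item[I.] $\rmin>0$ is a non-degenerate horizon: $D(\rmin)=0<D_r(\rmin)$.
\item[II.] $\rmin=0$ is a centre across which $g$ extends smoothly, so $D(0)=1$.
\end{itemize}

Fix $R>\rmin$ and put $r_*=R+\int_R^rD^{-1}$ and $u=v-2r_*$. Let $T=\partial_v$ and $\Xb=\partial_r$ in the coordinates $(v,r)$. From now on $\partial_u,\partial_v$ refer to the coordinates $(u,v)$, so that $T=\partial_u+\partial_v$.

The hypersurface $\Sigma_0$ consists of the cone $\mathcal N_0=\{u=0,\ r\ge R\}$ and a spacelike piece $\{v=v_\Sigma(r),\ r\le R\}$ attached to it. Here $h=dv_\Sigma/dr$ is smooth on $[\rmin,R]$, with $h>0$ and $Dh<2$. We set $h=2/D$ for $r>R$. Let $\Sigma_\tau$ be the translate of $\Sigma_0$ by time $\tau$ along $T$. Then
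\[
X=\Xb+hT
\]
is tangent to $\Sigma_\tau$. In $\{r\ge R\}$ we have $\tau=u$, $\partial_v=\frac D2X$, $v\sim1+u+r$ and $|r_*-r|\lesssim r^{1/2}$.

Implicit constants depend only on $D,\Sigma_0,R,\epsilon$. In particular, they never depend on the angular frequency.

\subsection{Assumptions for the wave equation}

The non-degenerate energy flux through $\Sigma_\tau$ is comparable to
\[
E[\psi](\tau)=\int_{\Sigma_\tau}\Big(r^2(X\psi)^2+|\nabla_{\s}\psi|^2+\mathbf 1_{r<R}\,r^2(T\psi)^2\Big)\,d\omega\,dr .
\]
We abbreviate $E(\tau)=E[\psi](\tau)$, and write $E_{r\le R}$ for the part with $r\le R$. We assume that all smooth solutions satisfy, for $0\le\tau\le\tau'$,
\begin{align}
E[\psi](\tau')&\le CE[\psi](\tau),\label{A1}\\
\int_\tau^\infty E_{r\le R}[\psi](s)\,ds&\le C\big(E[\psi](\tau)+E[T\psi](\tau)\big),\label{A2}
\end{align}
and, for $\widetilde R\ge R$ and $j\le3$,
\begin{equation}\label{A3}
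\int_\tau^\infty\!\!\int_{\widetilde R}^{\widetilde R+1}\!\!\int_{\s}\big((X^{j+1}\psi)^2+|\nabla_{\s}X^j\psi|^2\big)\,d\omega\,dr\,du\le C_{\widetilde R}\sum_{i\le j}E[T^i\psi](\tau).
\end{equation}
These are among the hypotheses of \cite[Section 2.4]{AAG}.

\subsection{The equation for a single angular mode}

Expand $\psi=\sum\psi_{\ell m}Y_{\ell m}$ in real orthonormal spherical harmonics. Each term solves \eqref{wave}, and the energies add. Unless stated otherwise, $\psi=\psi(\tau,r)$ now denotes one coefficient, and $\lambda=\ell(\ell+1)$. The term $|\nabla_{\s}\psi|^2$ becomes $\lambda\psi^2$.

If $\psi\to0$ as $r\to\infty$ on $\Sigma_\tau$, the Hardy and Cauchy--Schwarz inequalities give
\begin{equation}\label{hardy0}
\sup_r r\psi^2+\int_{\rmin}^\infty\psi^2\,dr+\int_R^\infty(X\phi)^2\,dr\lesssim E(\tau).
\end{equation}
The condition $\psi\to0$ holds if $\ell\ge1$ and $E(\tau)<\infty$. It also holds if $\int^\infty r(X\phi)^2dr<\infty$, since then $\phi=O(\sqrt{\log r})$.

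Equation \eqref{wave} reads $\Xb(Dr^2\Xb\psi)+2r^2\Xb T\psi+2rT\psi=\lambda\psi$. Put
\[
J=Dr^2\Xb\psi=Dr^2(X\psi-hT\psi),\qquad H[\psi]=(2-Dh)r\Xb\psi+2\psi .
\]
Then $J$ is continuous along $\Sigma_\tau$ and vanishes at $\rmin$, and
\begin{equation}\label{eqJ}
XJ=\lambda\psi-rH[T\psi].
\end{equation}
Since $2-Dh=0$ for $r>R$, we have $\int H[\psi]^2dr\lesssim E[\psi]$ whenever \eqref{hardy0} holds.

In $\{r\ge R\}$ we also use $x=1/r$. \emph{A prime always denotes $\partial_x$ at fixed $u$.} With $b=x^2D$ and $U=rD_r$, the equation becomes
\begin{equation}\label{eqx}
2T\phi'+(b\phi')'-(\lambda+U)\phi=0 .
\end{equation}
By \eqref{D}, $b=x^2-2Mx^3+O_3(x^{3+\beta})$ and $U=2Mx+O_2(x^{1+\beta})$.

\section{A criterion for energy decay}\label{sec:criterion}

\subsection{The weighted multiplier}

We fix a large radius $r_0\ge\max\{R,1,2M\}$, independent of $\ell$, and put $x_0=1/r_0$. By \eqref{A3} and the Sobolev inequality on $[r_0,r_0+1]$,
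\begin{equation}\label{trace}
\int_\tau^\infty\big((X^{j+1}\psi)^2+\lambda(X^j\psi)^2\big)\big|_{r=r_0}\,du\lesssim\sum_{i\le j+1}E[T^i\psi](\tau),\qquad j\le2 .
\end{equation}

To avoid assumptions at null infinity, we stop our integrals at an ingoing cone $v=v_*$ and let $v_*\to\infty$ afterwards. On this cone $x=x_*(u)$, where $dx_*/du=b/2$. We write $\int_*$ and $\sup_*$ for the integral $dx$ and the supremum over $[x_*(u),x_0]$. For $s>0$, integrating $(x^sf^2)'$ and using Young's inequality gives
\begin{equation}\label{hardy}
\int_*x^{s-1}f^2\le\frac4{s^2}\int_*x^{s+1}(f')^2+\frac2s\,x_0^sf(x_0)^2 .
\end{equation}

\begin{lemma}\label{lem:mult}
Let $q\in[-2,1]$ and $\mu\ge0$ be constants, and suppose that
\begin{equation}\label{model}
2Tf'+bf''+af'-\mu f=F,\qquad a\ge2x-Cx^2 .
\end{equation}
If $x_0$ is small in terms of $C$ and $D$, then
\begin{multline*}
\frac d{du}\int_*x^q(f')^2+\frac13\int_*x^{q+1}(f')^2+\frac{q\mu}2\int_*x^{q-1}f^2+\frac13x_0^{q+2}f'(x_0)^2\\
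\le\frac\mu2x_0^qf(x_0)^2+\int_*x^qFf' .
\end{multline*}
\end{lemma}

\begin{proof}
Multiplication by $x^qf'$ gives
\begin{multline*}
T\big(x^q(f')^2\big)+\tfrac12\big(x^qb(f')^2-\mu x^qf^2\big)'\\
+\big(x^qa-\tfrac12(x^qb)'\big)(f')^2+\tfrac{q\mu}2x^{q-1}f^2=x^qFf' .
\end{multline*}
The coefficient of $(f')^2$ in the third term is at least $(1-\frac q2-O(x))x^{q+1}\ge\frac13x^{q+1}$. Integrate over $[x_*,x_0]$. At $x_*$, the term containing $(f')^2$ cancels against the one produced by the motion of the endpoint. The other term there is $\frac\mu2x^qf^2\ge0$, and we drop it.
\end{proof}

\begin{lemma}\label{lem:p1}
For all $\tau\ge0$,
\[
\int_\tau^\infty E(s)\,ds\lesssim\int_{r_0}^\infty r(X\phi)^2\big|_{\Sigma_\tau}\,dr+E[\psi](\tau)+E[T\psi](\tau).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:mult} to \eqref{eqx}, with $f=\phi$, $a=b'$, $q=1$, $\mu=\lambda$ and $F=U\phi$. By \eqref{hardy},
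\[
\int_*xU\phi\phi'\le\tfrac16\int_*x^2(\phi')^2+C\int_*x^2\phi^2\le\big(\tfrac16+Cx_0^2\big)\int_*x^2(\phi')^2+Cx_0^3\phi(x_0)^2,
\]
with $C$ independent of $x_0$. The identity $\phi=-x\phi'-r^2X\psi$ gives
\[
x_0^3\phi(x_0)^2\le2x_0^5\phi'(x_0)^2+2r_0(X\psi)^2|_{r=r_0}.
\]
For small $x_0$ we can therefore absorb the error and also control $\phi(x_0)^2$. Thus, for some $c>0$,
\[
\frac d{du}\int_*x(\phi')^2+c\Big[\int_*\big(x^2(\phi')^2+\lambda\phi^2\big)+\phi(x_0)^2\Big]\lesssim\big((X\psi)^2+\lambda\psi^2\big)\big|_{r=r_0}.
\]
The energy between $r_0$ and the cone is $\int_*((\phi+x\phi')^2+\lambda\phi^2)$. By \eqref{hardy} with $s=1$, it is controlled by the square bracket. Integrate in $u$, use \eqref{trace} with $j=0$, and let $v_*\to\infty$. Note that $\int x(\phi')^2dx=\int r(X\phi)^2dr$. The region $r\le r_0$ is covered by \eqref{A2} and by \eqref{A3} with $j=0$.
\end{proof}

\subsection{Energy decay}

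\begin{lemma}\label{lem:LK}
For each integer $n\ge2$ and all $\rho>0$, $\tau\ge0$,
\[
E[T\psi](\tau)\le C_n\big(\rho E[\psi](\tau)+\rho^{1-n}E[T^n\psi](0)\big).
\]
\end{lemma}

\begin{proof}
Choose $c_0,\dots,c_{n-1}$ so that $\frac{d\pi}{dt}(0)=\sum c_j\pi(j)$ for all polynomials $\pi$ of degree less than $n$. For $s>0$, Taylor's formula gives
\[
sT\psi(\tau)=\sum_jc_j\Big(\psi(\tau+js)-\int_0^{js}\frac{(js-t)^{n-1}}{(n-1)!}\,T^n\psi(\tau+t)\,dt\Big).
\]
Since $\sqrt E$ is a seminorm, \eqref{A1} yields $s^2E[T\psi](\tau)\lesssim E[\psi](\tau)+s^{2n}E[T^n\psi](0)$. Take $s=\rho^{-1/2}$.
\end{proof}

\begin{proposition}\label{criterion}
\textbf{(Decay criterion)} Let $n\ge2$ be an integer and $1\le k\le n$. Suppose that, for a constant $K$ and a finite non-decreasing function $A\ge0$,
\begin{equation}\label{hyp}
\int_\rho^\infty r(X\phi)^2\big|_{\Sigma_\tau}\,dr\le K\big(\rho E(\tau)+\rho^{1-k}A(\tau)^2\big)\qquad\text{whenever } r_0\le\rho\le\tau .
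\end{equation}
Then, for all $\tau\ge0$,
\[
E(\tau)\le C_{K,n}(1+\tau)^{-k}\big(A(\tau)^2+E[\psi](0)+E[T^n\psi](0)\big).
\]
\end{proposition}

\begin{proof}
Denote the last factor by $B(\tau)$, and assume it is finite. Let $0<\theta<1$, $\tau\ge r_0/\theta$ and $\rho=\theta\tau$. By \eqref{hyp}, the estimate \eqref{hardy0} applies, so $\int_{r_0}^\rho r(X\phi)^2dr\lesssim\rho E(\tau)$. Combining this with \eqref{A1}, \eqref{hyp} and Lemmas \ref{lem:p1} and \ref{lem:LK}, we obtain
\[
\tau E(2\tau)\lesssim\int_\tau^{2\tau}E(s)\,ds\lesssim\rho E(\tau)+\rho^{1-k}B(\tau).
\]
Hence $G(\tau)=\tau^kE(\tau)$ satisfies
\[
G(2\tau)\le C\theta\,G(\tau)+C\theta^{1-k}B(\tau),
\]
with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le\frac12$. For $\tau\le2r_0/\theta$ the claim follows from \eqref{A1}. Since $B$ is non-decreasing, iteration gives $G(\tau)\lesssim B(\tau)$ for all larger $\tau$.
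\end{proof}

\section{Elliptic estimates}\label{sec:elliptic}

In this section $\tau$ is fixed, $\|\cdot\|$ is the norm of $L^2((\rmin,\infty),dr)$, and $E[\psi]$ and $E[T\psi]$ are finite.

\begin{lemma}\label{lem:osc}
Let $\ell=0$, and let $T\psi\to0$ as $r\to\infty$. Then
\[
|\psi(r)-\psi(\rho)|\lesssim\rho^{1/2}E[T\psi]^{1/2}\qquad\text{for }\rmin\le r\le\rho .
\]
\end{lemma}

\begin{proof}
By \eqref{eqJ}, $|J|\le r(r-\rmin)^{1/2}\|H[T\psi]\|$. In both Cases I and II we have $Dr^2\gtrsim r(r-\rmin)$. Hence
\[
|X\psi|\lesssim(r-\rmin)^{-1/2}E[T\psi]^{1/2}+|T\psi| .
\]
Integrate, using \eqref{hardy0} for $T\psi$.
\end{proof}

\begin{lemma}\label{lem:rellich}
If $\ell\ge1$, then $\sup_r\psi^2\lesssim\lambda^{-1}E[\psi]^{1/2}E[T\psi]^{1/2}$.
\end{lemma}

\begin{proof}
Since $\psi^2\le2\|\psi/r\|\,\|rX\psi\|$, it suffices to prove
\begin{equation}\label{rellich}
\lambda^2\|\psi/r\|^2\lesssim E[T\psi].
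\end{equation}

We first choose a weight. Let $z=(L^2+r^2)^{-1}$ and $w=r^{-2}+L^3z$, with $L\ge1$. Direct computation and $r^2z\le1$ give
\[
\tfrac12(Dr^2w_r)_r\le(D-rD_r)\big(r^{-2}+L^3r^2z^2\big).
\]
The factor $D-rD_r$ tends to $1$ at infinity, and also at the centre in Case II. So the right-hand side is at most $\frac32w$ outside a compact subset of $\{r>0\}$ that does not depend on $L$. On that subset it is bounded uniformly in $L$, whereas $w\to\infty$ uniformly as $L\to\infty$. We can therefore fix $L$ so that everywhere
\[
\tfrac12(Dr^2w_r)_r\le\tfrac32w,\qquad w\sim r^{-2},\qquad|w_r|\lesssim r^{-3}.
\]

Multiply \eqref{eqJ} by $w\psi$ and integrate by parts:
\begin{multline*}
\int Dr^2w(X\psi)^2+\big(\lambda w-\tfrac12(Dr^2w_r)_r\big)\psi^2\,dr\\
=\int Dr^2h\,T\psi\,(wX\psi+w_r\psi)+rw\psi H[T\psi]\,dr .
\end{multline*}
The boundary terms are multiples of $wJ\psi$ and $Dr^2w_r\psi^2$. They vanish at a horizon because $D=0$, and at a centre because $\psi=O(r)$ for $\ell\ge1$. They are integrable near infinity, so they tend to zero along a sequence. As $\lambda\ge2$, we obtain
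\[
\|\sqrt DX\psi\|^2+\lambda\|\psi/r\|^2\lesssim\|T\psi\|\big(\|\sqrt DX\psi\|+\|\psi/r\|\big)+\|H[T\psi]\|\,\|\psi/r\| .
\]
Thus $\lambda\|\psi/r\|^2\lesssim\|T\psi\|^2+\lambda^{-1}\|H[T\psi]\|^2\lesssim\lambda^{-1}E[T\psi]$, which is \eqref{rellich}.
\end{proof}

\section{Global decay estimates for the modes $\ell\ge1$}\label{sec:high}

\subsection{A weighted norm near infinity}

Set $k=5+2\epsilon$. On $\{x\le x_0\}$ define
\[
(f,q)=\begin{cases}\big((1-Mx)\phi',\ -1-2\epsilon\big),&\ell=1,\\ \big(\phi'',\ 1-2\epsilon\big),&\ell\ge2.\end{cases}
\]
Up to sign, $f$ is the corresponding coefficient of $\widetilde\Phi$ or $\Phi_{(2)}$. Put
\[
W(u)^2=\int_0^{x_0}x^q(f')^2\,dx,\qquad S(u)=\sup_{x\le x_0}|\phi|,\qquad d^2=W(0)^2+\sum_{j\le6}E[T^j\psi](0).
\]

\begin{lemma}\label{lem:W}
The functions $W$ and $S$ are locally bounded, and
\[
W(\tau)\lesssim d+\int_0^\tau S(u)\,du .
\]
\end{lemma}

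\begin{proof}
We first show that $f$ solves \eqref{model} with $\mu\ge0$, $q\mu\ge0$ and $F=F_1+F_2$ as described below.

For $\ell\ge2$, differentiate \eqref{eqx} twice:
\[
2Tf'+bf''+3b'f'-(\lambda-6)f=(6-3b''+U)f+(2U'-b''')\phi'+U''\phi .
\]
Thus $\mu=\lambda-6$, $|F_1|\lesssim x|f|+|\phi'|$ and $|F_2|\lesssim x^{\beta-1}|\phi|$.

For $\ell=1$, differentiate once:
\[
2T\phi''+b\phi'''+2b'\phi''+(b''-2-U)\phi'=U'\phi .
\]
Multiply by $1-Mx$ and subtract $M$ times \eqref{eqx}. We have $b''-2-U=O(x)$, and the terms in $\phi$ cancel to leading order, since $(1-Mx)U'-M(2+U)=O(x^\beta)$. This gives \eqref{model} with $a=4x+O(x^2)$, $\mu=0$, $|F_1|\lesssim x|f|$ and $|F_2|\lesssim x^\beta|\phi|$.

Use \eqref{hardy} with $s=q+2$, preceded for $\ell\ge2$ by \eqref{hardy} for $\phi'$ with $s=q$. In both cases
\[
\int_*x^{q-1}F_1^2\le Cx_0^2\int_*x^{q+1}(f')^2+C_{x_0}\big(f^2+(\phi')^2\big)\big|_{x=x_0},
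\]
with $C$ independent of $x_0$. Since $\epsilon<\beta$, we also have
\[
\int_*x^qF_2^2\lesssim\sup\nolimits_*\phi^2\int_0^{x_0}x^{2\beta-2\epsilon-1}dx\lesssim\sup\nolimits_*\phi^2 .
\]
Let $W_*^2=\int_*x^q(f')^2$. Apply Lemma \ref{lem:mult} and absorb $F_1$ by Young's inequality, for small $x_0$. We get
\[
\frac d{du}W_*^2\lesssim\lambda\sum_{j\le2}(X^j\psi)^2\big|_{r=r_0}+W_*\sup\nolimits_*|\phi| .
\]
By \eqref{trace}, the first term on the right has integral $O(d^2)$. Hence
\[
W_*(\tau)\lesssim d+\int_0^\tau\sup\nolimits_*|\phi|\,du .
\]
Because $q<1$, integration from $x_0$ gives $\sup_*|\phi|\lesssim W_*+(|\phi|+|\phi'|+|\phi''|)|_{x=x_0}$. Gr\"onwall's inequality now bounds $W_*$ and $\sup_*|\phi|$ on compact time intervals, uniformly in $v_*$. Let $v_*\to\infty$.
\end{proof}

\begin{lemma}\label{lem:interp}
On each $\Sigma_\tau$, for all $\rho\ge r_0$,
\begin{equation}\label{interp}
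\int_0^{1/\rho}\big((\phi')^2+x^2(\phi'')^2\big)\,dx\lesssim\rho^2E(\tau)+\rho^{2-k}W(\tau)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=1/\rho$. Let $\|\cdot\|$ be the norm of $L^2(0,y)$, and write $[\chi]=\|\chi\|+\|x\chi'\|$. If $\ell=1$, let $\chi=f$ and let $\pi$ be the constant $\chi(y)$. If $\ell\ge2$, let $\chi=\phi'$ and let $\pi$ be its linear Taylor polynomial at $y$.

By Cauchy--Schwarz, $\int_0^y|f'|\,dx\lesssim y^{(1-q)/2}W$. In both cases it follows that
\[
[\chi-\pi]\lesssim y^{3/2+\epsilon}W .
\]
All norms on the polynomials of degree at most one are equivalent. After rescaling, this gives
\[
[\pi]\lesssim y^{-1}\|x\pi\|\le y^{-1}\|x\chi\|+\|\chi-\pi\| .
\]
By \eqref{hardy0}, $\|x\chi\|^2\lesssim\int_\rho^\infty(X\phi)^2dr\lesssim E$. Hence $[\phi']\lesssim[\chi]\lesssim y^{-1}E^{1/2}+y^{3/2+\epsilon}W$.
\end{proof}

\subsection{Energy and pointwise decay}

\begin{proposition}\label{prop:mode}
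Let $\delta^2=\lambda d^2+E[T^9\psi](0)$. Then, for all $\tau\ge0$ and $r\ge\rmin$,
\[
(1+\tau+r)|\psi|\lesssim\lambda^{-3/4}(1+\tau)^{-2-\epsilon}\,\delta .
\]
\end{proposition}

\begin{proof}
Let $A(\tau)=d+\sup_{u\le\tau}W(u)$. Since $\int_\rho^\infty r(X\phi)^2dr\le\rho^{-1}\int_0^{1/\rho}(\phi')^2dx$, estimate \eqref{interp} implies \eqref{hyp}. Proposition \ref{criterion} with $n=6$ gives
\begin{equation}\label{Ehigh}
E(\tau)\lesssim(1+\tau)^{-k}A(\tau)^2 .
\end{equation}
Take $\rho=r_0+\tau$. Use \eqref{interp} for $x\le1/\rho$ and \eqref{hardy0} for $x\ge1/\rho$. We find
\[
\int_0^{x_0}(\phi')^2dx\lesssim\rho^{2-k}A^2,\qquad\int_0^{x_0}\phi^2dx\le\lambda^{-1}E\lesssim\lambda^{-1}\rho^{-k}A^2 .
\]
The inequality $\sup\phi^2\lesssim\|\phi\|(\|\phi\|+\|\phi'\|)$ in $L^2(0,x_0)$ then gives
\begin{equation}\label{Shigh}
S(\tau)\lesssim\lambda^{-1/4}(1+\tau)^{-2-\epsilon}A(\tau).
\end{equation}
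By Lemma \ref{lem:W}, $A(\tau)\lesssim d+\int_0^\tau(1+u)^{-2}A(u)\,du$. Gr\"onwall's inequality yields
\[
A(\tau)\lesssim d\le\lambda^{-1/2}\delta .
\]

Next we consider $T\psi$. By \eqref{eqx}, $|T\phi'|\lesssim x(|\phi'|+x|\phi''|)+\lambda|\phi|$. For $r_0\le\rho\le\tau$, estimates \eqref{interp} and \eqref{Ehigh} give
\[
\int_\rho^\infty r(XT\phi)^2dr=\int_0^{1/\rho}x(T\phi')^2dx\lesssim\rho^{-1}\lambda E(\tau)+\rho^{-1-k}d^2\lesssim\rho^{-1-k}\delta^2 .
\]
This is \eqref{hyp} for $T\psi$, with exponent $k+2\le8$. Proposition \ref{criterion} with $n=8$ gives $E[T\psi](\tau)\lesssim(1+\tau)^{-k-2}\delta^2$. Lemma \ref{lem:rellich} and \eqref{Ehigh} now imply
\[
\sup_r\psi^2\lesssim\lambda^{-3/2}(1+\tau)^{-k-1}\delta^2 .
\]
Together with \eqref{Shigh}, this proves the claim.
\end{proof}

We sum over the modes. Since $\sum_i\Omega_i^2=\Delta_{\s}$, the definition of $\mathcal E$ gives $\sum_{\ell\ge1,m}\delta_{\ell m}^2\lesssim\mathcal E$. Moreover,
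\[
\sum_{\ell\ge1,\,m}\lambda^{-3/2}Y_{\ell m}^2=\sum_{\ell\ge1}\frac{2\ell+1}{4\pi\lambda^{3/2}}<\infty .
\]
By Cauchy--Schwarz, the full solution satisfies
\begin{equation}\label{high}
|\psi-\psi_0|\lesssim\frac{\sqrt{\mathcal E}}{(1+\tau)^{2+\epsilon}(1+\tau+r)} .
\end{equation}

\section{Asymptotics for the spherical mean}\label{sec:mean}

In this section $\psi=\psi_0$ and $d=\sqrt{\mathcal E}+P$. In $\{r\ge R\}$, equation \eqref{eqx} reads
\begin{equation}\label{equv}
\partial_u\partial_v\phi=-V\phi,\qquad V=\frac{DD_r}{4r}=\frac M{2r^3}+O_1(r^{-3-\beta}).
\end{equation}
Integration along an ingoing ray gives
\begin{equation}\label{transport}
\partial_v\phi(u,v)=\partial_v\phi(0,v)-\int_0^u(V\phi)(s,v)\,ds .
\end{equation}
Along such a ray, $r$ decreases and $ds\sim|dr|$.

\subsection{Energy and pointwise decay}

\begin{proposition}\label{prop:mean}
For all $\tau\ge0$, both $\psi$ and $T\psi$ tend to zero at infinity on $\Sigma_\tau$, and
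\begin{equation}\label{Emean}
E[\psi](\tau)\lesssim(1+\tau)^{-5}d^2,\qquad E[T\psi](\tau)\lesssim(1+\tau)^{-7+\epsilon}d^2 .
\end{equation}
In $\{r\ge R\}$ we have
\begin{equation}\label{Smean}
|\partial_v\phi|\lesssim r^{-3}d,\qquad|\phi|\lesssim\min\big\{(1+u)^{-2},\ r^{1/2}(1+u)^{-5/2}\big\}\,d .
\end{equation}
\end{proposition}

\begin{proof}
Let $S(u)=\sup_{r\ge R}|\phi|$ and $A(\tau)=d+\sup_{u\le\tau,\ r\ge R}r^3|\partial_v\phi|$. By \eqref{transport},
\begin{equation}\label{Amean}
A(\tau)\lesssim d+\int_0^\tau S(u)\,du .
\end{equation}
Also $S(u)\lesssim|\phi|_{r=R}|+A(u)$. Both inequalities hold with the suprema restricted to $v\le v_*$, uniformly in $v_*$. So $A$ and $S$ are locally bounded, by Gr\"onwall's inequality. In particular, $\psi\to0$ at infinity.

The definition of $A$ gives \eqref{hyp} with $k=5$. Thus $E(\tau)\lesssim(1+\tau)^{-5}A(\tau)^2$ by Proposition \ref{criterion} with $n=5$. Take $\rho=R+\tau$. Use \eqref{hardy0} for $r\le\rho$, and integrate $\partial_v\phi$ for $r\ge\rho$. This gives
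\[
S(\tau)\lesssim\rho^{1/2}E(\tau)^{1/2}+\rho^{-2}A(\tau)\lesssim(1+\tau)^{-2}A(\tau).
\]
By \eqref{Amean} and Gr\"onwall's inequality, $A\lesssim d$. This proves the first bound in \eqref{Emean} and, with \eqref{hardy0}, also \eqref{Smean}.

For $T\psi$, we have $\partial_vT\phi=\partial_v^2\phi-V\phi$. Differentiating \eqref{transport} gives
\[
|\partial_v^2\phi(u,v)-\partial_v^2\phi(0,v)|\lesssim\int_0^u\big(r^{-4}|\phi|+r^{-3}|\partial_v\phi|\big)(s,v)\,ds\lesssim r^{-4}d .
\]
On $\mathcal N_0$ we have $|\partial_v^2\phi|\lesssim|X^2\phi|+r^{-5}d$, so $\int_{\mathcal N_0}r^{7-\epsilon}(\partial_v^2\phi)^2dv\lesssim d^2$. Since $r(u,v)\le r(0,v)$, it follows for all $\rho\ge R$ that
\[
\int_\rho^\infty r(XT\phi)^2\big|_{\Sigma_\tau}dr\lesssim\big(\rho^{-6+\epsilon}+\rho^{-4}(1+\tau)^{-4}\big)d^2 .
\]
Hence $T\psi\to0$ at infinity, and \eqref{hyp} holds for $T\psi$ with $k=7-\epsilon$. Apply Proposition \ref{criterion} with $n=7$.
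\end{proof}

\subsection{The integral of the radiation field}

By \eqref{Smean}, the limit $\phi_{\mathcal I}(u)=\lim_{v\to\infty}\phi(u,v)$ exists, and $|\phi-\phi_{\mathcal I}|\lesssim r^{-2}d$.

\begin{lemma}\label{lem:charge}
We have $\int_0^\infty\phi_{\mathcal I}\,du=Q$. In particular, $|I|\lesssim d$.
\end{lemma}

\begin{proof}
For $r\ge R$ put
\begin{equation}\label{calQ}
\mathcal Q(\tau,r)=2r\phi-\int_{\rmin}^rsH[\psi]\,ds .
\end{equation}
Then $X\mathcal Q=2rX\phi$ and $\mathcal Q(0,\infty)=Q$. By \eqref{eqJ}, $J=-T\int_{\rmin}^rsH[\psi]\,ds$. For $r>R$ we also have $J=Dr^2X\psi-2rT\phi$. Therefore
\[
T\mathcal Q=Dr^2X\psi=D(rX\phi-\phi).
\]
The right-hand side converges boundedly to $-\phi_{\mathcal I}$ as $r\to\infty$, so
\[
\mathcal Q(\tau,\infty)=Q-\int_0^\tau\phi_{\mathcal I}\,du .
\]
For $\tau\ge R$, splitting the integral below at $r=\tau$ gives
\[
|\mathcal Q(\tau,\infty)|\le|\mathcal Q(\tau,R)|+2\int_R^\infty r|X\phi|\,dr\lesssim\tau^{3/2}E(\tau)^{1/2}+\tau^{-1}d .
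\]
By \eqref{Emean}, this tends to zero.
\end{proof}

\subsection{Global asymptotics}

\begin{proposition}\label{prop:tail}
In $\{r\ge R\}$, with $t=1+u$,
\begin{equation}\label{dvtail}
|\partial_v\phi+4Iv^{-3}|\lesssim\big(t^{-\epsilon}v^{-3}+t^{-5/2}r^{-3/2}\big)d .
\end{equation}
\end{proposition}

\begin{proof}
Split the integral in \eqref{transport} at $u_1=\min\{u,v/2\}$. For $s\le u_1$ we have $r\sim v$ and $2r=v-s+O(v^{1/2})$ at the point $(s,v)$. There
\[
|V-4Mv^{-3}|\lesssim(1+s)^\epsilon v^{-3-\epsilon},\qquad|\phi-\phi_{\mathcal I}|\lesssim v^{-2}d .
\]
Since $|\phi|\lesssim(1+s)^{-2}d$ and $1+u_1\gtrsim t$, Lemma \ref{lem:charge} gives
\[
\int_0^{u_1}V\phi\,ds=4Mv^{-3}\int_0^{u_1}\phi_{\mathcal I}\,ds+O(v^{-3-\epsilon}d)=4MQv^{-3}+O(t^{-\epsilon}v^{-3}d).
\]
For $u_1\le s\le u$, estimate \eqref{Smean} gives $|V\phi|\lesssim r(s,v)^{-5/2}t^{-5/2}d$. This part of the integral is therefore $O(t^{-5/2}r^{-3/2}d)$. Finally, $\partial_v\phi(0,v)=4pv^{-3}+O(v^{-3-\epsilon}d)$ and $p-MQ=-I$.
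\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{high}, it suffices to consider $\psi=\psi_0$. Put
\[
t=1+\tau,\qquad\rho=Rt^{2/3},\qquad\Theta=\frac{1+u/v}{t^2v}.
\]

\emph{The region $r\ge\rho$.} Integrate \eqref{dvtail} in $v$ from $v_R=u+2R$. There $r=R$ and $|\phi|\lesssim t^{-5/2}d$. We obtain
\[
\big|\phi+2I(v_R^{-2}-v^{-2})\big|\lesssim\big(t^{-\epsilon}(v_R^{-2}-v^{-2})+t^{-5/2}\big)d .
\]
Since $v-v_R=2r+O(r^{1/2})$, we have for $r\ge\rho$
\[
\frac{v_R^{-2}-v^{-2}}r=\frac{v-v_R}r\cdot\frac{1+v_R/v}{v_R^2v}=2\Theta\big(1+O(t^{-1/3})\big).
\]
Moreover, $v\lesssim t+r\lesssim t^{1/3}r$, so $t^{-5/2}r^{-1}\lesssim t^{-2-1/6}v^{-1}$. Dividing by $r$ gives
\[
|\psi+4I\Theta|\lesssim t^{-2-\epsilon}v^{-1}d ,
\]
which is \eqref{out} in this region.

\emph{The region $r\le\rho$.} By Lemma \ref{lem:osc} and \eqref{Emean},
\[
|\psi(\tau,r)-\psi(\tau,\rho)|\lesssim t^{\frac13-\frac72+\frac\epsilon2}d\le t^{-3-\epsilon}d ,
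\]
because $\epsilon\le\frac19$. For $R\le r\le\rho$ we have $v\sim t$ and $v=t+O(t^{2/3})$, so $\Theta=2t^{-3}+O(t^{-10/3})$. The previous step at $r=\rho$ thus gives $|\psi+8It^{-3}|\lesssim t^{-3-\epsilon}d$ for all $r\le\rho$. This proves \eqref{in} and the remaining part of \eqref{out}.
\end{proof}

\appendix
\section{Comparison of constants and norms}\label{app}

This appendix is not used in the proof of Theorem \ref{main}. It checks that the theorem contains \cite[Theorem 1.1]{AAG}. That result asserts \eqref{in} and \eqref{out} for small $\epsilon<\beta$, with $I_0^{(1)}[\psi]$ in place of $I$ and with
\[
\sqrt{E_1^\epsilon[\psi]}+|I_0^{(1)}[\psi]|+P_{I_0,\beta;1}[\psi^{(1)}]
\]
in place of $\sqrt{\mathcal E}+P$. Its hypotheses include $E_1^\epsilon[\psi]<\infty$ and $v^3\partial_v\phi_0=4p+O(v^{-\beta})$ on $\mathcal N_0$. The latter implies $P<\infty$.

\medskip\noindent\textbf{The constant.}
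In \cite[Proposition 9.2]{AAG},
\[
I_0^{(1)}[\psi]=-p+M\Big(R(2-Dh)\phi_0\big|_{r=R^-}+2\int_R^\infty rX\phi_0\,dr-\int_{\rmin}^RB\,dr\Big)
\]
on $\Sigma_0$, where $B=2(1-Dh)rX\phi_0-(2-Dh)rhT\phi_0-r(Dh)_r\phi_0$. For $r<R$, direct computation gives $rH[\psi_0]=B+X(Dhr\phi_0)$, and $Dhr\phi_0$ vanishes at $\rmin$. By \eqref{calQ}, the expression in parentheses equals $Q$. Hence $I_0^{(1)}[\psi]=I$.

\medskip\noindent\textbf{The energy norm.}
By \cite[Appendix A]{AAG}, $E_1^\epsilon[\psi]$ contains all the unweighted energies in $\mathcal E$. It also contains the integrals over $\mathcal N_0$ of
\[
r^{7-\epsilon}(X^2\phi_0)^2,\qquad r^{4-\epsilon}(X\widetilde\Phi)^2,\qquad r^{2-\epsilon}(X\Omega_i\Phi_{(2)})^2,\qquad r^{5-\epsilon}(X\phi_0)^2 .
\]
Since $3\epsilon\le1$, the first three give $\mathcal E\lesssim E_1^\epsilon[\psi]$.

\medskip\noindent\textbf{The pointwise norm.}
The time integral $\psi^{(1)}$ of \cite[Section 9.1]{AAG} is the solution with $T\psi^{(1)}=\psi_0$ that vanishes at infinity. It satisfies $Dr^2X\psi^{(1)}=\mathcal Q(0,r)$ on $\mathcal N_0$. With $\phi^{(1)}=r\psi^{(1)}$, the corresponding norm is
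\[
P_1:=P_{I_0,\beta;1}[\psi^{(1)}]=\sup_{\mathcal N_0}v^{3+\beta}\big|\partial_v^2\phi^{(1)}+4Iv^{-3}\big| .
\]
Write $e=\sqrt{E_1^\epsilon[\psi]}$. The fourth integral above and Cauchy--Schwarz give $|Q|\lesssim e$ and $|\mathcal Q(0,r)-Q|\lesssim r^{-1/2}e$. Hence $\phi^{(1)}=-Q+O(r^{-1/2}e)$ on $\mathcal N_0$. By \eqref{equv}, $\partial_v\phi_0=\partial_v^2\phi^{(1)}-V\phi^{(1)}$, so
\[
v^3\partial_v\phi_0=-4I+4MQ+O\big(v^{-\epsilon}(P_1+e)\big).
\]
As $p=MQ-I$, we conclude that $P\lesssim e+|I|+P_1$.

\end{document}
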